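\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{{\operatorname{ev}}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Spectra of subrings via generic points]{Spectra of subrings of
cohomology for fusion systems via generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a saturated fusion system $\cF$ on a finite $p$-group $S$, Leary and
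Semeraro described the varieties of the subrings of $H^*(S;\FF_p)$
generated by characteristic classes of $\cF$-stable representations and
of $\cF$-stable $S$-sets. We give a short direct proof of their theorems.
It rests on factorising Chern polynomials at a single point, and on two
elementary constructions of stable objects. Neither Steenrod operations
nor the saturation axioms are needed.
\end{abstract}

\keywords{fusion systems, Chern classes, cohomological varieties}
\subjclass[2010]{20J06}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic $p$. Quillen \cite{Q71} showed that the variety of
$H^*(G)=H^*(G;\FF_p)$ is glued together from the varieties of the
elementary abelian $p$-subgroups of $G$. Passing to a subring forces
further gluing. This was determined for rings of Chern classes by Green
and Leary \cite{GL98}, and for characteristic classes of permutation
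actions by Green, Leary and Schuster \cite{GLS02}. Leary and Semeraro
\cite{LS24} obtained the corresponding results for saturated fusion
systems. The purpose of this note is to give a simpler proof of their two
main theorems.

Fix a finite $p$-group $S$ and a fusion system $\cF$ on $S$, which need
not be saturated. Thus $\cF$ is a category of injective homomorphisms
between the subgroups of $S$ that contains all conjugation maps from $S$
and is closed under restricting maps and inverting isomorphisms. We write
$\sim$ for $\cF$-conjugacy, both of elements and of subgroups. We consider
four categories whose objects are the elementary abelian subgroups of $S$.
An injective homomorphism $f:E_1\to E_2$ belongs to
\begin{itemize}
\item[] $\cE'(\cF)$ iff $f(e)\sim e$ for each $e\in E_1$;
\item[] $\cE'_\RR(\cF)$ iff $f(e)\sim e$ or $f(e)\sim e^{-1}$ for each
  $e\in E_1$;
\item[] $\cE'_P(\cF)$ iff $\langle f(e)\rangle\sim\langle e\rangle$ for
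  each $e\in E_1$;
\item[] $\cA(\cF)$ iff $f(U)\sim U$ for each $U\le E_1$.
\end{itemize}

For a ring $R$, let $V_R(k)$ be the space of ring homomorphisms $R\to k$.
Its closed sets are the sets $Z(I)=\{\phi\mid \phi(I)=0\}$, for $I$ an
ideal of $R$. Let $h^*(E)$ be the quotient of $H^*(E)$ by its nilradical,
and put $X_E(k)=V_{h^*(E)}(k)$. A subring $R\subseteq H^*(S)$ has
restriction maps $r_E:R\to h^*(E)$. As in \cite{GL98}, $\cC(R)$ denotes
the category of those injective homomorphisms $f:E_1\to E_2$ between
elementary abelian subgroups for which $f^*r_{E_2}=r_{E_1}$. The following
are Theorems 1.1 and 1.2 of \cite{LS24}, with the hypothesis of saturation
removed. Stability is defined in Section~\ref{s:stable}.

\begin{thm}\label{t:main1}
Let $R\subseteq H^*(\cF)$ be generated by the Chern classes of the
$\cF$-stable
\begin{itemize}
\item[(1)] complex representations of $S$; or
\item[(2)] real representations of $S$; or
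\item[(3)] permutation representations of $S$.
\end{itemize}
Then $\cC(R)$ equals $\cE'(\cF)$, $\cE'_\RR(\cF)$ or $\cE'_P(\cF)$
respectively, and restriction induces a homeomorphism
$$\colim_{\cC(R)}X_E(k)\to V_R(k).$$
\end{thm}

In (3) one may require stability either of the permutation character or
of the underlying $S$-set. Our proof covers both readings.

\begin{thm}\label{t:main2}
Let $R\subseteq H^*(\cF)$ be generated by the images of the maps
$\rho^*:H^*(\Sigma_n)\to H^*(S)$, where $\rho:S\to\Sigma_n$ runs over the
$\cF$-stable finite $S$-sets. Then $\cC(R)=\cA(\cF)$, and restriction
induces a homeomorphism
$$\colim_{\cA(\cF)}X_E(k)\to V_R(k).$$
\end{thm}

The proof in \cite{LS24}, the only earlier one that we know of, has two
parts. The homeomorphism comes from the colimit theorem
\cite[Theorem 6.1]{GL98}. That theorem depends on Quillen's nilpotence
theorem, the Evens--Venkov finiteness theorem, Dickson's invariants, and
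Serre's theorem \cite{S65} on ideals closed under the Steenrod algebra.
The categories are then identified using a result of B\'arcenas and
Cantarero \cite[Lemma 2.1]{BC20} on the span of the stable characters, and
Reeh's basis \cite{R15} for the stable $S$-sets. One could instead obtain
enough stable objects from Park's realisation of $\cF$ inside a finite
group \cite{P16}, which requires the inductive construction of a stable
biset. Of all these results we keep only the nilpotence theorem, and we
include its short proof.

Our argument runs as follows. A point $x\in X_E(k)$ is a homomorphism from
the character group of $E$ to $k$, and after shrinking $E$ we may take it
to be injective. The roots of the Chern polynomial of a representation,
evaluated at $x$, then list the constituents of that representation on
$E$. So the regular representation produces an isomorphism $f$ between any
two subgroups carrying the same point of $V_R(k)$, and the other
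representations show that $f$ preserves their characters. For
Theorem~\ref{t:main2} this last step is done with one Evens norm. The
stable characters that we need are given by a formula. The stable $S$-sets
are obtained by adding copies of the power set of $S$ to a virtual $S$-set.

Several of these ideas have precedents. Green and Leary find $f$ from the
regular representation, and use unique factorisation of total Chern
classes in $h^*(E)$ \cite[Lemmas 6.2 and 7.2]{GL98}. Factorising in $k[t]$
at one point is what allows us to omit Serre's theorem.
Lemma~\ref{l:norm} is a form of the injectivity half of Quillen's theorem,
and its proof adapts the usual norm argument
\cite[Lemma 5.6.2]{B91}. The use of the power set imitates the familiar
device of adding regular representations to a virtual character. We do not
reprove the theorem of \cite{GL98} for general subrings, or the further
results of \cite{LS24} on maps between classifying spaces.

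\section{$\cF$-stable characters and $S$-sets}\label{s:stable}

For a homomorphism $f:P\to S$ and an $S$-set $X$, let ${}^fX$ be the
$P$-set obtained by acting through $f$. All $S$-sets are finite.

\begin{defn}
A representation of $S$ is \textit{$\cF$-stable} if its character is
constant on $\cF$-conjugacy classes. An $S$-set $X$ is
\textit{$\cF$-stable} if $X\cong{}^\varphi X$ as $P$-sets for every
$\varphi:P\to S$ in $\cF$.
\end{defn}

In either case, let $\rho:S\to G$ be the associated homomorphism, where $G$
is $U(n)$ or $\Sigma_n$. Then $\rho\circ\varphi$ and $\rho|_P$ are conjugate
in $G$, so they induce the same map $H^*(BG)\to H^*(P)$. Hence the rings
in Theorems \ref{t:main1} and \ref{t:main2} do lie in the ring $H^*(\cF)$
of stable elements. The regular $S$-set is $\cF$-stable, so all of these
rings contain the Chern classes of the regular representation. Chern
classes of a real representation are those of its complexification.

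\subsection{Characters induced from subgroups of order $p$}

\begin{prop}\label{p:chars}
For each $e\in S$ of order $p$ there is an $\cF$-stable complex
representation, with character $\chi$, such that for all $s\neq1$ in $S$:
\begin{itemize}
\item[(1)] if $\chi(s)=\chi(e)$, then $s\sim e$;
\item[(2)] if $(\chi+\overline\chi)(s)=(\chi+\overline\chi)(e)$, then
  $s\sim e$ or $s\sim e^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a primitive $p$th root of unity $\omega\in\CC$. For $u\sim e$ let
$\lambda_u$ be the linear character of $\langle u\rangle$ with
$\lambda_u(u)=\omega$, and put
$$\chi=\sum_{u\sim e}\Ind_{\langle u\rangle}^S\lambda_u .$$
For $1\le a<p$, the map $u\mapsto u^a$ is a bijection from the
$\cF$-class of $e$ to that of $e^a$. So for $s\ne1$ the formula for an
induced character gives
$$\chi(s)=\frac1p\sum_{g\in S}\sum_{a=1}^{p-1}
  \bigl|\{u\sim e\mid u^a=gsg^{-1}\}\bigr|\,\omega^a
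  =\frac{|S|}{p}\sum_{\substack{1\le a<p\\ s\sim e^a}}\omega^a .$$
Thus $\chi$ is $\cF$-stable. The numbers $\omega,\dots,\omega^{p-1}$ are
linearly independent over $\QQ$, and the coefficient of $\omega$ in
$\chi(s)$ is positive if $s\sim e$ and zero otherwise. This proves (1).
Likewise the coefficient of $\omega$ in
$\chi(s)+\overline{\chi}(s)=\chi(s)+\chi(s^{-1})$ is positive exactly when
$s\sim e$ or $s^{-1}\sim e$, which proves (2).
\end{proof}

\subsection{The power set of $S$}
Write $\Phi_Q(X)=|X^Q|$. For a finite group $P$, consider Burnside's table
of marks $(\Phi_Q(P/Q'))$, indexed by the conjugacy classes of subgroups
of $P$. When these are listed by increasing order, the table is triangular
with non-zero diagonal, and so it is invertible over $\QQ$. In particular a
$P$-set is determined by its marks. For $P\le S$ and $f:P\to S$ it follows
that
\begin{equation}\label{e:marks}
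X\cong{}^fX\text{ as $P$-sets}\iff
\Phi_Q(X)=\Phi_{f(Q)}(X)\text{ for all }Q\le P .
\end{equation}
So $X$ is $\cF$-stable if and only if $Q\mapsto\Phi_Q(X)$ is constant on
$\cF$-conjugacy classes.

\begin{prop}\label{p:sets}
For each $U\le S$ there is an $\cF$-stable $S$-set $X$ such that any
$Q\le S$ with $|Q|=|U|$ and $\Phi_Q(X)=\Phi_U(X)$ satisfies $Q\sim U$.
\end{prop}

\begin{proof}
Inverting the table of marks of $S$ and clearing denominators, we find an
integer $N>0$ and an integral combination $Y$ of the $S$-sets $S/P$ such
that $\Phi_Q(Y)$ is $N$ if $Q\sim U$ and is $0$ otherwise.

Let $\Omega$ be the set of all subsets of $S$, with $S$ acting by left
translation. A subgroup $P$, viewed as a point of $\Omega$, has stabiliser
$P$. Hence every $S/P$ occurs as an orbit in $\Omega$, and $X=Y+m\Omega$
is a genuine $S$-set for large $m$. A subset is fixed by $Q$ exactly when
it is a union of cosets $Qs$, so
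$$\Phi_Q(X)=\Phi_Q(Y)+m\,2^{|S:Q|}.$$
Both summands are constant on $\cF$-conjugacy classes, so $X$ is
$\cF$-stable. The second depends only on $|Q|$, which gives the remaining
claim.
\end{proof}

\section{Varieties and generic points}\label{s:var}

\subsection{Chern roots}
Let $E$ be an elementary abelian $p$-group and put
$\widehat E=\Hom(E,\CC^\times)$, regarded as an $\FF_p$-vector space. The
linear map $c_1:\widehat E\to H^2(E)$ identifies the symmetric algebra on
$\widehat E$ with $h^*(E)$ if $p$ is odd, and with the subring of squares
in $h^*(E)$ if $p=2$. In the latter case square roots in $k$ exist and are
unique. So for every $p$, the rule $x(\lambda)=x(c_1(\lambda))$ identifies
$X_E(k)$ with the set $\Hom(\widehat E,k)$ of homomorphisms to the
additive group of $k$. A homomorphism $f$ of elementary abelian groups acts
by $(f_*x)(\lambda)=x(\lambda\circ f)$.

\begin{defn}
A point $x\in X_E(k)$ is \textit{generic} if $x:\widehat E\to k$ is
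injective.
\end{defn}

These points form Quillen's open stratum. They exist because $k$ has
infinite dimension over $\FF_p$.

If $\alpha$ is an $n$-dimensional representation of $E$ in which $\lambda$
has multiplicity $m_\lambda$, then the Whitney sum formula reads
\begin{equation}\label{e:whitney}
\sum_{i=0}^n(-1)^ic_i(\alpha)\,t^{n-i}
 =\prod_{\lambda\in\widehat E}\bigl(t-c_1(\lambda)\bigr)^{m_\lambda}.
\end{equation}

\begin{lem}\label{l:generic}
Let $x\in X_E(k)$.
\begin{itemize}
\item[(1)] $x$ is the image of a generic point of $X_D(k)$ for some
  $D\le E$.
\item[(2)] If $x$ is generic and $\alpha,\beta:E\to U(n)$ satisfy
  $x(c_i(\alpha))=x(c_i(\beta))$ for all $i$, then $\alpha\cong\beta$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), let $D$ be the subgroup on which all the characters in $\ker x$
are trivial, so that $\widehat D=\widehat E/\ker x$. For (2), apply $x$ to
the coefficients in \eqref{e:whitney}. The elements $x(\lambda)$ are
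distinct, so $m_\lambda$ is the multiplicity of $x(\lambda)$ as a root of
the resulting polynomial in $k[t]$. This polynomial is the same for
$\alpha$ and $\beta$.
\end{proof}

\subsection{Nilpotent classes}
The next result and its proof are due to Quillen \cite{Q71}.

\begin{thm}\label{t:nil}
A class $u\in H^*(S)$ whose restriction to each elementary abelian
subgroup is nilpotent is itself nilpotent.
\end{thm}

\begin{proof}
After replacing $u$ by a power, we may assume that these restrictions are
zero. Embed $S$ in $U(n)$, let $T$ be the diagonal torus, and put
$M=U(n)/\{z\in T\mid z^p=1\}$. The projection $q:ES\times_SM\to BS$
factors as
$$ES\times_SM\to ES\times_S(U(n)/T)\to BS .$$
The second map is a flag bundle, so it is injective on cohomology by the
splitting principle. The first is the fibre product of the circle bundles
of the $p$th tensor powers of the $n$ tautological line bundles. Their
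Euler classes vanish mod $p$, so $n$ applications of the Gysin sequence
show that it too is injective on cohomology.

The stabilisers of $S$ on the compact manifold $M$ are elementary abelian.
Hence $M$ is covered by finitely many invariant open sets $W_1,\dots,W_m$,
each mapping equivariantly to an orbit $S/E_i$ with $E_i$ elementary
abelian. On $ES\times_SW_i$ the map $q$ factors through
$ES\times_S(S/E_i)\simeq BE_i$, so $q^*u$ vanishes there. By the relative
cup product $(q^*u)^m=0$, and so $u^m=0$.
\end{proof}

\subsection{A criterion for the colimit}
Given a subring $R\subseteq H^*(S)$, define
$$\pi:\coprod_EX_E(k)\to V_R(k),\qquad \pi(x)=x\circ r_E,$$
where $E$ runs over the elementary abelian subgroups of $S$. This map is
continuous.

\begin{prop}\label{p:colim}
Suppose that $R$ contains the Chern classes of the regular representation
of $S$. Let $\cC$ be a category of injective homomorphisms between the
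elementary abelian subgroups of $S$ such that:
\begin{itemize}
\item[(a)] $\cC\subseteq\cC(R)$;
\item[(b)] an injective homomorphism $f:E_1\to E_2$ lies in $\cC$ whenever
  $\pi(x)=\pi(f_*x)$ for some generic $x\in X_{E_1}(k)$.
\end{itemize}
Then $\cC=\cC(R)$, and $\pi$ induces a homeomorphism
$\colim_\cC X_E(k)\to V_R(k)$.
\end{prop}

\begin{proof}
A morphism $f$ of $\cC(R)$ satisfies $\pi(x)=\pi(f_*x)$ for every $x$.
Since generic points exist, (a) and (b) give $\cC=\cC(R)$. In particular
$\cC$ contains the inclusions, and $\pi$ factors through the colimit. It
suffices to show that $\pi$ is closed and surjective, and that points with
the same image are identified in the colimit.

For the restriction to $E$ of the regular representation of $S$, the
polynomial \eqref{e:whitney} is
\begin{equation}\label{e:reg}
\prod_{\lambda\in\widehat E}\bigl(t-c_1(\lambda)\bigr)^{|S:E|}.
\end{equation}
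It is monic, its coefficients lie in $r_E(R)$, and every $c_1(\lambda)$ is
a root. Thus $h^*(E)$ is integral over $r_E(R)$. By lying over, a
homomorphism from a commutative ring to an algebraically closed field
extends to any integral extension \cite[Chapter 5, Exercise 2]{AM69}.
Applying this to $R/r_E^{-1}(I)\subseteq h^*(E)/I$ gives
$$\pi(Z(I))=Z(r_E^{-1}(I))$$
for every ideal $I$ of $h^*(E)$. There are finitely many $E$, so $\pi$ is
closed.

Taking $I=0$ gives $\pi(X_E(k))=Z(\ker r_E)$. If some $\phi\in V_R(k)$
were outside the image of $\pi$, we could therefore choose
$u_E\in\ker r_E$ with $\phi(u_E)\ne0$ for each $E$. The product of the
$u_E$ would be nilpotent by Theorem~\ref{t:nil}, and yet have non-zero
image in $k$. So $\pi$ is surjective.

Finally, suppose that $x\in X_{E_1}(k)$ and $y\in X_{E_2}(k)$ satisfy
$\pi(x)=\pi(y)$. By Lemma~\ref{l:generic}(1) we may assume that both are
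generic. Evaluating \eqref{e:reg} for $E_1$ at $x$, and for $E_2$ at $y$,
yields the same polynomial in $k[t]$. Comparing roots gives
$x(\widehat E_1)=y(\widehat E_2)$. Hence
$x^{-1}\circ y:\widehat E_2\to\widehat E_1$ is an isomorphism. It is dual
to an isomorphism $f:E_1\to E_2$, and $f_*x=y$. By (b), $f$ lies in $\cC$,
so $x$ and $y$ are identified in the colimit.
\end{proof}

\section{Rings of Chern classes}\label{s:chern}

\begin{proof}[Proof of Theorem \ref{t:main1}]
Let $\cC$ be $\cE'(\cF)$, $\cE'_\RR(\cF)$ or $\cE'_P(\cF)$ according to
the case, and let $\rho$ run over the representations that define $R$,
with characters $\chi_\rho$. We claim that an injective homomorphism
$f:E_1\to E_2$ lies in $\cC$ if and only if
\begin{equation}\label{e:char}
\chi_\rho(f(e))=\chi_\rho(e)\quad\text{for all $\rho$ and all $e\in E_1$}.
\end{equation}
A real character takes the same value on $e$ and $e^{-1}$, and a
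permutation character takes the same value on all generators of
$\langle e\rangle$. Together with stability, this shows that the morphisms
of $\cC$ satisfy \eqref{e:char}.

Conversely, assume \eqref{e:char} and let $1\ne e\in E_1$. In case (1),
Proposition~\ref{p:chars}(1) gives $f(e)\sim e$. In case (2),
Proposition~\ref{p:chars}(2) gives $f(e)\sim e^{\pm1}$, because
$\chi+\overline\chi$ is the character of the real representation
underlying $\chi$. In case (3), take the $S$-set $X$ provided by
Proposition~\ref{p:sets} for $U=\langle e\rangle$. Its character is
$s\mapsto\Phi_{\langle s\rangle}(X)$, so
$\langle f(e)\rangle\sim\langle e\rangle$. This proves the claim.

Condition \eqref{e:char} says that $\rho\circ f\cong\rho|_{E_1}$ for all
$\rho$. This implies $f\in\cC(R)$ by naturality of Chern classes. On the
other hand, if $\pi(x)=\pi(f_*x)$ with $x$ generic, then $x$ takes the
same values on the Chern classes of $\rho|_{E_1}$ as on those of
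$\rho\circ f$. So \eqref{e:char} holds by Lemma~\ref{l:generic}(2). Thus
conditions (a) and (b) of Proposition~\ref{p:colim} are satisfied, and the
theorem follows.
\end{proof}

\section{Characteristic classes of $S$-sets}\label{s:perm}

It remains to find a substitute for Lemma~\ref{l:generic}(2) with
$\Sigma_n$ in place of $U(n)$. For this we use the Evens norm; see
\cite{E63}, \cite[Section 6.1]{E91} or \cite[Section 4.1]{B91}. For finite
groups $A\le G$, this is a map
$$N_A^G:H^{\ev}(A;k)\to H^{\ev}(G;k),$$
defined on all sums of classes of even degree. It sends $1$ to $1$, it is
the identity if $A=G$, and for $B\le G$ it satisfies the double coset
formula
\begin{equation}\label{e:mackey}
\res^G_BN_A^G(\theta)=\prod_{g\in[B\backslash G/A]}
 N^B_{B\cap{}^gA}\bigl(\res^{{}^gA}_{B\cap{}^gA}({}^g\theta)\bigr).
\end{equation}
Here ${}^gA=gAg^{-1}$, and ${}^g\theta$ is the conjugate class. Extending
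scalars, we regard a class in $H^*(E;k)$ as a $k$-valued function on
$X_E(k)$.

\begin{lem}\label{l:norm}
Let $G$ be a finite group, let $x\in X_E(k)$ be generic, and let
$\alpha,\beta:E\to G$ be homomorphisms with
$x\circ\alpha^*=x\circ\beta^*$ on $H^*(G)$. Then $\alpha$ and $\beta$ are
conjugate in $G$.
\end{lem}

\begin{proof}
Suppose not. Put $A=\alpha(E)$ and $B=\beta(E)$; by symmetry we may assume
that $|B|\le|A|$. The point $a=\alpha_*x\in X_A(k)$ is generic, since
$\widehat A$ embeds in $\widehat E$. For each $g\in G$ with ${}^gA=B$,
define $\beta^g:E\to A$ by $\beta^g(e)=g^{-1}\beta(e)g$, and put
$b_g=(\beta^g)_*x\in X_A(k)$. As $\beta^g\neq\alpha$, we have
$\lambda\circ\beta^g\ne\lambda\circ\alpha$ for some
$\lambda\in\widehat A$. Since $x$ is generic, it follows that $b_g\ne a$.

The class $\sigma=\prod_{1\ne\lambda\in\widehat A}c_1(\lambda)$ restricts
to zero on every proper subgroup of $A$, and $\sigma(a)\ne0$. By
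interpolation, choose a polynomial $\eta$ over $k$ in the classes
$c_1(\lambda)$ with $\eta(a)=\sigma(a)^{-1}$ and $\eta(b_g)=0$ for all the
finitely many points $b_g$. Then $\theta=1-\sigma\eta$ restricts to $1$ on
every proper subgroup of $A$, and
$$\theta(a)=0,\qquad\theta(b_g)=1 .$$

Let $\nu=N_A^G(\theta)$. The formula \eqref{e:mackey} for $\res^G_A\nu$
has $\theta$ as a factor, so $x(\alpha^*\nu)=0$. In the formula for
$\res^G_B\nu$, the factor indexed by $g$ is $1$ unless ${}^gA\le B$. In
that case ${}^gA=B$, so the factor is ${}^g\theta$, whose value at
$\beta_*x$ is $\theta(b_g)=1$. Hence $x(\beta^*\nu)=1$. Since $\nu$ lies in
$k\otimes H^*(G)$, this contradicts $x\circ\alpha^*=x\circ\beta^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $f:E_1\to E_2$ be injective. By \eqref{e:marks} and
Proposition~\ref{p:sets}, $f$ lies in $\cA(\cF)$ if and only if
$X\cong{}^fX$ as $E_1$-sets for every $\cF$-stable $X$. Equivalently,
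$\rho|_{E_1}$ and $\rho\circ f$ are conjugate in $\Sigma_n$ for every
$\cF$-stable $\rho:S\to\Sigma_n$.

This condition implies $f\in\cC(R)$, because conjugate homomorphisms induce
the same map on cohomology. By Lemma~\ref{l:norm}, it holds whenever
$\pi(x)=\pi(f_*x)$ for a generic $x\in X_{E_1}(k)$. So
Proposition~\ref{p:colim} applies with $\cC=\cA(\cF)$.
\end{proof}

\end{document}
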